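\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the distance of Born transmission eigenvalues\\ from the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

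\begin{document}
\maketitle

\begin{abstract}
We study the Born transmission eigenvalue problem in a smooth bounded domain of $\RR^d$, $d\ge2$, with a positive contrast that need not be radial and may be unbounded at one point. We show that there are infinitely many eigenvalues and that, for every $\gamma<1/\ell$, only finitely many of them satisfy $|\Im k|\le\gamma\ln|k|$. Here $\ell$ is a geometric length, equal to the diameter for a convex domain and a Lipschitz contrast, and the constant $1/\ell$ is attained for balls. In particular, every horizontal strip contains finitely many eigenvalues, as conjectured by Hovsepyan for a contrast arising in cloaking. For that contrast we determine the boundary of the eigenvalue-free region up to $o(1)$.
\end{abstract}

\section{Introduction}

Transmission eigenvalues are the wave numbers at which sampling methods for a penetrable obstacle may fail. Their position in the complex plane matters when these methods are carried over to the time domain \cite{CMS21}. If the refractive index is $1+\epsilon m$ with $\epsilon$ small, linearization in $\epsilon$ leads to the Born transmission eigenvalues (BTEs) of the contrast $m$. A positive contrast has no real BTEs \cite{CPS07}, and it is natural to ask how close to the real axis the complex ones can come.

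Cakoni, Colton and Rezac \cite{CCR16} proved that BTEs exist for spherically stratified media. They gave a condition under which those with radial eigenfunctions cannot lie in a horizontal strip. For general shapes they proved discreteness, but not existence. The work closest to ours is that of Hovsepyan \cite{H24}, who considered the ball $B_2\subset\RR^d$, $d=2,3$, with the unbounded contrast
\begin{equation}\label{cloak}
m(x)=\frac{(2+|x|)^{d-1}}{2^d|x|^{d-1}},
\end{equation}
which comes from a transformation optics cloak. Using uniform expansions of Bessel functions, he showed that the BTEs form an infinite discrete set that avoids some strip $|\Im k|<c$. He conjectured that every horizontal strip contains at most finitely many BTEs, and he raised the problem of treating general domains and singular weights. We are not aware of later progress on either question.

In this paper we prove the conjecture, with a logarithmic rate and without any symmetry assumption. The constant in front of the logarithm is optimal. For the contrast \eqref{cloak} we also find the lower order terms, which are different in two and in three dimensions. The picture is opposite to that for ordinary transmission eigenvalues with a nondegenerate isotropic contrast, which all lie in a strip \cite{PV17,V18}. It is closer to that for resonances of weakly reflecting interfaces, where logarithmic free regions governed by a diameter are known \cite{GS15,GW21}.

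Several of our tools are borrowed. Conjugation by the exponential of an escape function is a standard device for resonances \cite{M02}. The class of operators that we use near the boundary is the one from the theory of boundary defect measures \cite{BL01}. Combining a Rellich identity with a bound on evanescent waves to estimate traces is an idea of \cite{CHT15}. The existence proof follows Agmon's method \cite{A62}, which was applied to ordinary transmission eigenvalues in \cite{R13}.

\section{The main results}\label{SECT main}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$, and let $0\in\Omega$. We assume that $m$ is $C^\infty$ near $\Gamma$ (up to $\Gamma$) and satisfies one of the following conditions.
\begin{enumerate}
\item[(H1)] $m$ is positive and Lipschitz on $\overline\Omega$. In this case we put $p=0$.
\item[(H2)] $m$ is locally Lipschitz on $\overline\Omega\setminus\{0\}$, and for some $p\in[0,2]$ with $p<d$,
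\[
C^{-1}|x|^{-p}\le m(x)\le C|x|^{-p},\qquad |\nabla m(x)|\le C|x|^{-p-1}.
\]
\end{enumerate}
The contrast \eqref{cloak} satisfies (H2) with $p=d-1$. We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma)$. Let $L^2_\pm$ be the spaces with norms $\|w\|_\pm=\|m^{\pm1/2}w\|$, so that $\|w\|_-\le C\|w\|$ and $\|w\|\le C\|w\|_+$. Finally, let
\[
\CH=\{u\in H^1_0(\Omega):\ \Delta u\in L^2_-,\ \partial_\nu u=0\text{ on }\Gamma\}.
\]
The normal derivative makes sense because such a $u$ is in $H^2$ near $\Gamma$. The Born transmission problem is
\begin{equation}\label{born}
\begin{cases}
\Delta u+k^2u=-k^2mv&\text{in }\Omega,\\
\Delta v+k^2v=0&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\Gamma.
\end{cases}
\end{equation}

\begin{definition}\label{DEF}
A number $k\in\CC\setminus\{0\}$ is a BTE if \eqref{born} has a nontrivial solution with $u\in\CH$ and $v\in L^2_+$.
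\end{definition}

This is the weighted formulation suggested in \cite{H24}. The definition used there requires $u\in H^2$ and $mv\in L^2$. It is more restrictive, so our eigenvalue-free regions apply to it as well. For bounded $m$ the two definitions agree.

Under (H1), let $\ell$ be the length of the longest segment contained in $\overline\Omega$. Under (H2), let $\ell$ be the larger of this number and twice the length of the longest segment in $\overline\Omega$ that starts at $0$. Thus $\ell=4$ for $\Omega=B_2$. The principal assertion of the next theorem is $(v)$.

\begin{theorem}\label{THM main}
Let $\Omega$ and $m$ be as above.
\begin{enumerate}
\item[(i)] No BTE lies on $\RR\cup i\RR$.
\item[(ii)] The set of BTEs is infinite.
\item[(iii)] This set has no limit point in $\CC$.
\item[(iv)] There is $c>0$ such that all BTEs satisfy $|\Im k|\ge c$.
\item[(v)] For every $\gamma<1/\ell$, only finitely many BTEs satisfy $|\Im k|\le\gamma\ln|k|$. If $\Omega$ is convex, there is a constant $C$ such that all but finitely many BTEs satisfy
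\[
\ell\,|\Im k|\ge\ln|k|-C\ln\ln|k|.
\]
\end{enumerate}
In particular, every horizontal strip contains at most finitely many BTEs.
\end{theorem}

For the problem of \cite{H24} we can locate the boundary of the free region exactly.

\begin{theorem}\label{THM ball}
Let $\Omega=B_2$, let $m$ be given by \eqref{cloak}, and put
\[
\omega(t)=2t\ln\ln t\quad(d=2),\qquad\qquad\omega(t)=\pi t\sqrt{e\ln t}\quad(d=3).
\]
\begin{enumerate}
\item[(i)] The BTEs satisfy $|\Im k|\ge\frac14\ln\omega(|k|)-o(1)$ as $|k|\to\infty$.
\item[(ii)] For every large $t$ there is a BTE with $|\Re k-t|<1$ and $\Im k=\frac14\ln\omega(t)+o(1)$.
\end{enumerate}
Part $(ii)$ also holds for constant $m$ in every dimension $d\ge2$, with $\omega(t)=8t$.
\end{theorem}

\begin{remark}\mbox{}

$\bullet$ The eigenvalues in Theorem~\ref{THM ball}$(ii)$ have $mv\in L^2$, so that theorem holds with either definition of a BTE.

$\bullet$ Theorem~\ref{THM ball}$(ii)$ shows that $1/\ell$ cannot be replaced by a larger constant in Theorem~\ref{THM main}, under (H1) or under (H2). We do not prove that $1/\ell$ is attained for every convex domain. Nor do we decide whether the term $C\ln\ln|k|$ can be replaced by a constant.
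\end{remark}

Let us describe the proof of Theorem~\ref{THM main}$(v)$. For real $k$, the problem has no solution because $\int m|v|^2$ is positive. For complex $k$, a wave with direction $\xi$ is damped at the rate $\Im k$ along its ray. We undo the damping by an operator with symbol $e^{\varphi\Im k}$, where $\xi\cdot\nabla_x\varphi=1$ and $|\varphi|$ is at most about $\ell/2$. This gives an approximate solution with a real wave number, and positivity can be used again. The operator does not preserve the condition $\partial_\nu u=0$, and the main work is to estimate the resulting boundary term, including the contribution of rays tangent to $\Gamma$.

Parts $(i)$--$(iv)$ of Theorem~\ref{THM main} are proved in Section~\ref{SECT exist} and part $(v)$ in Section~\ref{SECT log}. Section~\ref{SECT ball}, which is independent of Section~\ref{SECT log}, contains the proof of Theorem~\ref{THM ball}.

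\section{Discreteness, existence and an eigenvalue-free strip}\label{SECT exist}

We use two classical facts. The first is Hardy's inequality
\begin{equation}\label{hardy}
\|\psi\|_+\le C\|\nabla\psi\|,\qquad\psi\in H^1_0(\Omega).
\end{equation}
(For $d=2$ we have $p<2$, and \eqref{hardy} follows from the Sobolev embedding.) The second is that the maximal operator is bounded on $L^2(|x|^{\pm p}dx)$, since $p<d$ \cite[Ch.~V]{Stein}. Hence, if $g$ is decreasing and $g(|\cdot|)\in L^1(\RR^d)$, then
\begin{equation}\label{max}
\text{the kernel }h^{-d}g(|x-y|/h)\text{ is bounded on }L^2_\pm,\text{ uniformly in }h>0.
\end{equation}
In particular, mollifiers converge in $L^2_\pm$. Splitting off a piece near $\Gamma$ and mollifying the rest justifies the integrations by parts below. It also shows that $C_c^\infty(\Omega)$ is dense in $\CH$ for the norm $\|\Delta u\|_-$.

\begin{lemma}\label{LEM rellich}
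Let $\psi\in H^1_0(\Omega)$, $\Delta\psi\in L^2_-$, $\lambda\in\RR$ and $\lambda_+=\max(\lambda,0)$. Then
\[
\|\nabla\psi\|+\lambda_+^{1/2}\|\psi\|\le C\big(\|(\Delta+\lambda)\psi\|_-+\|\partial_\nu\psi\|_\Gamma\big),
\]
with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Put $F=-(\Delta+\lambda)\psi$. If $\lambda\le0$, then $\|\nabla\psi\|^2\le\|F\|_-\|\psi\|_+$ and \eqref{hardy} applies. If $\lambda>0$, we use the Rellich--Morawetz identity
\[
\|\nabla\psi\|^2+\lambda\|\psi\|^2=\Re\int_\Omega F\,\big(2x\cdot\nabla\overline\psi+(d-1)\overline\psi\big)+\int_\Gamma(x\cdot\nu)|\partial_\nu\psi|^2.
\]
Since $|x|^2m$ is bounded, \eqref{hardy} bounds the first integral by $C\|F\|_-\|\nabla\psi\|$.
\end{proof}

\begin{lemma}\label{LEM identity}
If $(u,v)$ is a solution as in Definition~\ref{DEF} and $k^2=\lambda+i\mu$, then $u\ne0$ and $\|(\Delta+\lambda)u\|_-=|\mu|\,\|u\|_-$.
\end{lemma}

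\begin{proof}
If $u=0$, then $v=0$. By density, $\int v(\Delta+k^2)\overline u=0$. With $w=(\Delta+\lambda)u$, this reads $\int m^{-1}(w+i\mu u)(\overline w+i\mu\overline u)=0$. Now take the real part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM main}, parts (i)--(iv)]
The two lemmas give $1+\lambda_+^{1/2}\le C|\mu|$. Thus $\mu\ne0$, which is $(i)$. If $|\Im k|\le1$, then $|\Re k|\le1+\lambda_+^{1/2}\le2C|\Re k|\,|\Im k|$, which gives $(iv)$.

From now on $\lambda$ is complex. We give $\CH$ the Hilbert norm $\|\Delta u\|_-$ and write
\[
\int_\Omega m^{-1}(\Delta+\lambda)u\,(\Delta+\lambda)\overline\psi=\big((I+K(\lambda))u,\psi\big)_\CH,\qquad K(\lambda)=\lambda K_1+\lambda^2K_2.
\]
Then $k$ is a BTE if and only if $I+K(k^2)$ has a kernel. By Lemma~\ref{LEM rellich}, the embedding $\CH\subset L^2_-$ factors through $H^1_0\subset L^2$. Hence $K_1$ and $K_2$ belong to the Schatten class of order $q=d+1$. Since $K(0)=0$, the analytic Fredholm theorem gives $(iii)$.

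To prove $(ii)$, let $\mathcal R(\lambda):L^2_+\to L^2_-$ send $F$ to the solution $u\in\CH$ of
\[
\mathcal Lu:=(\Delta+\lambda)m^{-1}(\Delta+\lambda)u=F.
\]
This family is meromorphic and its principal parts have finite rank. We claim that on each ray $\arg\lambda=\theta\in(0,2\pi)$,
\begin{equation}\label{ray}
\|\mathcal R(\lambda)\|\le C_\theta|\lambda|^{-2}\qquad\text{for large }|\lambda|.
\end{equation}
Near $\Gamma$, the Dirichlet problem for $\mathcal L$ is elliptic with parameter on this ray. Indeed, the symbol $m^{-1}(\lambda-|\xi|^2)^2$ does not vanish, and the decaying half-line solutions $(c_0+c_1t)\exp(-t\sqrt{|\eta|^2-\lambda})$ are determined by their Cauchy data. The a priori estimate of \cite{AV64}, localized to a thin collar $\Col$ of $\Gamma$, gives
\[
\sum_{j\le4}|\lambda|^{2-j/2}\|u\|_{H^j(\Col)}\le CZ,\qquad Z=\|F\|_++|\lambda|^{3/2}\|u\|_-.
\]
Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\Omega\setminus\Col$. Then $\|\mathcal L(\chi u)\|_+\le CZ$. Moreover $\chi u=G*(m\,G*\mathcal L(\chi u))$, where $G$ is the decaying fundamental solution of $\Delta+\lambda$. By \eqref{max}, convolution with $G$ has norm $O(|\lambda|^{-1})$ on $L^2_\pm$. Altogether $|\lambda|^2\|u\|_-\le CZ$, and \eqref{ray} follows.

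Carleman's inequalities \cite[XI.9]{DS} bound both $D=\det_q(I+K)$ and $D\,(I+K)^{-1}$ by $C\exp(C\|K\|_q^q)$. So these are entire functions of $\lambda$ of finite order. Suppose that there are only finitely many BTEs. By Hadamard's theorem, some polynomial multiple of $\mathcal R$ is entire and of finite order. By \eqref{ray} and the Phragm\'en--Lindel\"of principle it is a polynomial. Thus $\mathcal R$ is rational, and by \eqref{ray} it is the sum of its principal parts. Then $\mathcal R(0)$ has finite rank, which is impossible because it is injective.
\end{proof}

\section{The logarithmic eigenvalue-free region}\label{SECT log}

Consider a sequence of BTEs with $|k|\to\infty$ and $|\Im k|=O(\ln|k|)$. The set of BTEs is symmetric about both axes, so we may take the sequence in the first quadrant. Define $h,\tau>0$ by $k^2=h^{-2}+2i\tau h^{-1}$. Then $h|k|\to1$ and $\tau=\Im k+o(1)$. Put
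\[
P=-h^2\Delta-1,\qquad P_\tau=P-2ih\tau,\qquad\Sigma=\{(x,\xi):x\in\overline\Omega,\ |\xi|=1\}.
\]

\begin{notation}
In this section all estimates are taken along the sequence. We write $X=\tO(Y)$ if $|X|\le C(\ln\frac1h)^CY$ for some $C$. A family of functions or symbols is \emph{tame} if each of its $C^\infty$ or symbol seminorms is $\tO(1)$. The norm of the semiclassical Sobolev space $H^N_h(\Omega)$ is $\|\cdot\|_N$. We use the semiclassical calculus of \cite{Z12}. Each of its estimates involves finitely many seminorms, so it applies to tame symbols with $\tO$ in place of $O$.
\end{notation}

After multiplying $u$ and $v$ by constants, we have
\begin{equation}\label{semi}
P_\tau u=hmv,\qquad P_\tau v=0,\qquad\|u\|_-=1.
\end{equation}
Lemmas~\ref{LEM identity} and \ref{LEM rellich} give
\begin{equation}\label{apriori}
\|Pu\|_-=2h\tau,\qquad\|v\|_+\le4\tau,\qquad\|u\|_1\le C\tau.
\end{equation}

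\begin{proposition}\label{PROP}
Let $\varphi$ be a real, uniformly bounded, tame function on $\Sigma$ with $\xi\cdot\nabla_x\varphi=1$. Under (H2) assume also that $\varphi(0,\cdot)=0$. Put $\Lambda=\max_\Sigma e^{\tau|\varphi|}$. Then $1=\tO(h\Lambda^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{THM main}(v), assuming Proposition~\ref{PROP}]
Suppose that infinitely many BTEs satisfy $|\Im k|\le\gamma\ln|k|$. By $(iii)$ they form a sequence as above. Choose $\ell'>\ell$ with $\gamma\ell'<1$. Lemma~\ref{LEM escape} in the Appendix gives an admissible $\varphi$, independent of $h$, with $|\varphi|\le\ell'/2$. Then $h\Lambda^2\le Ch^{1-\gamma\ell'}$, which contradicts the proposition.

Now let $\Omega$ be convex. Under (H2) take $\varphi=x\cdot\xi$. Under (H1) take $\varphi=x\cdot\xi-c(\xi)$, where $c$ is the Lipschitz function $\frac12(\max_{\overline\Omega}x\cdot\xi+\min_{\overline\Omega}x\cdot\xi)$ mollified at the scale $1/\ln\frac1h$. In both cases $\varphi$ is tame and $\Lambda^2\le Ce^{\ell\tau}$. If the assertion failed for every $C$, there would be a sequence of BTEs with $\ell|\Im k_j|\le\ln|k_j|-j\ln\ln|k_j|$. This again contradicts the proposition.
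\end{proof}

\subsection{Operators near the boundary}

Let $\rho$ be the distance to $\Gamma$ and $\Col_j=\{\rho<j\rho_0\}$. We take $\rho_0$ so small that $\overline{\Col_5}$ is a collar $[0,5\rho_0]\times\Gamma$ on which $m$ is smooth and which does not contain $0$. In normal coordinates $(\rho,y)$, with dual variables $(\sigma,\eta)$,
\[
P=(hD_\rho)^2-R+h\beta\,hD_\rho,\qquad R=1+h^2\Delta_{\Gamma_\rho}.
\]
Here $\beta$ is smooth and $\Gamma_\rho$ is the level set of $\rho$. The operator $R$ is self-adjoint on $L^2(\Gamma_\rho)$ and has principal symbol $r=1-|\eta|^2_\rho$. In the collar, $\Sigma=\{\sigma^2=r\}$. A \emph{tangential} operator $\Op(a)$ is a pseudodifferential operator in $y$ that depends smoothly on $\rho$.

Let $\delta=h^{1/4}$. We consider the operators $\Theta=\Op(\theta(r/\delta))$, where $\theta$ is smooth, supported in $(-\infty,-1)$ and constant near $-\infty$. They belong to the calculus in which each derivative of a symbol costs $h^{-1/4}$. A family $W$ is \emph{non-evanescent} on $\Col_j$ if each of its Sobolev norms there is bounded by a power of $1/h$, and if $\Theta W=O(h^\infty)$ in all these norms, for every such $\Theta$. This property is preserved by $hD_\rho$ and by tame tangential operators. It implies
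\begin{equation}\label{reg}
\|W\|_{H^N_h(\Col_j)}\le C\big(\|W\|_{L^2(\Col_j)}+\|PW\|_{H^N_h(\Col_j)}\big)+O(h^\infty).
\end{equation}
Indeed, if $\theta=1$ on $(-\infty,-2]$, then $I-\Theta$ has a compactly supported symbol, and this controls all tangential derivatives. The normal derivatives are then controlled by the formula for $P$ and one-dimensional interpolation. If $W$ is smooth on $\overline\Omega$ and non-evanescent on $\Col_1$, interior elliptic estimates extend \eqref{reg} to all of $\Omega$.

\begin{lemma}\label{LEM evan}
The functions $u$ and $v$ are non-evanescent on $\Col_3$.
\end{lemma}

The proof is given in Appendix~\ref{APP evan}. With \eqref{semi}, \eqref{apriori} and \eqref{reg}, the lemma gives, for all $N$,
\begin{equation}\label{reg uv}
\|v\|_N+h^{-1}\|Pv\|_N+\|u\|_{H^N_h(\Col_3)}+h^{-1}\|Pu\|_{H^N_h(\Col_3)}=\tO(1).
\end{equation}

Let $\CA$ be the class of operators $cI+A'+A''$ of the following form.
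\begin{itemize}
\item $c$ is a tame constant.
\item $A'=\sum A_j(hD_\rho)^j$ is a finite sum, with tame tangential $A_j$ of any order, supported in $\Col_2$.
\item $A''$ is an ordinary semiclassical pseudodifferential operator with a tame, compactly supported symbol, and its kernel is supported in $\{\rho>\rho_0\}^2$.
\end{itemize}
Up to $O(h^\infty)$ smoothing terms, $\CA$ is an algebra and principal symbols multiply. If $A\in\CA$ has principal symbol $a$, then $h^{-1}[P,A]\in\CA$ has principal symbol $-2i\xi\cdot\nabla_xa$. Moreover, $Av$ is non-evanescent on $\Col_1$.

\begin{lemma}\label{LEM zero}
If the principal symbol of $A\in\CA$ vanishes on $\Sigma$, then $\|Av\|_N=\tO(h)$ for all $N$, and $\|Au\|_-=\tO(h)$.
\end{lemma}

\begin{proof}
Let $w$ be $u$ or $v$, and let $\chi(\rho)$ be supported in $\Col_1$ and equal to $1$ near $\Gamma$. Dividing the symbol by $\sigma^2-r$, we obtain
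\[
\chi A=BP+\Op(b_0)+\Op(b_1)hD_\rho+hB',
\]
with $B,B'$ of the type $A'$. The symbols $b_0,b_1$ vanish on $\{r\ge0\}$. By Taylor's formula they are $O(\delta^\infty)$, with all derivatives, on $\{r\ge-2\delta\}$. Lemma~\ref{LEM evan} and \eqref{reg uv} now give $\|\chi Aw\|_N=\tO(h)$.

In $(1-\chi)A'w$ we may insert a cutoff to $|\xi|\le2$ in front of $w$, at the cost of $\tO(h)$ in every norm, because $Pw=\tO(h)$ on $\Col_3$. After this, $(1-\chi)A$ is an ordinary pseudodifferential operator in the interior. Its principal symbol vanishes for $|\xi|=1$ and is independent of $\xi$ for large $|\xi|$. So it equals $BP+hB'$, now with tame interior operators $B,B'$ of order at most $-1$. These are $\tO(1)$ on $H^N_h$ and, by \eqref{max}, on $L^2_-$. We conclude by \eqref{apriori} and \eqref{reg uv}.
\end{proof}

Next we quantize a tame function $a$ on $\Sigma$. In the collar, let $\iota$ be the reflection $\sigma\mapsto-\sigma$. Then
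\begin{equation}\label{a01}
a=a_0+a_1\sigma,\qquad a_0=\frac{a+a\circ\iota}2,\qquad a_1=\frac{a-a\circ\iota}{2\sigma}.
\end{equation}
By Whitney's theorem on even functions, $a_0$ and $a_1$ are smooth functions of $(\rho,y,\eta)$ on $\{r\ge0\}$. We extend them to $r<0$, with compact support, by Seeley's extension operator. Both steps are linear and continuous in $C^\infty$, so they preserve tameness. Put
\[
Q(a)=\chi\big(\Op(a_0)+\Op(a_1)hD_\rho\big)+(1-\chi)\,\tilde a(x,hD)\,\tilde\chi.
\]
Here $\tilde a=a(x,\xi/|\xi|)\psi(|\xi|)$, with $\psi\in C_c^\infty(0,\infty)$ and $\psi(1)=1$. The cutoff $\chi(\rho)$ is supported in $\Col_2$ and equals $1$ near $\overline{\Col_1}$. The cutoff $\tilde\chi$ is supported in $\{\rho>\rho_0\}$ and equals $1$ near the support of $1-\chi$. Then $Q(a)\in\CA$, its principal symbol on $\Sigma$ is $a$, and its norm from $H^1_h$ to $L^2$ is $\tO(1)$.

\begin{lemma}\label{LEM comm}
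Let $a$ be tame, and under (H2) let $a(0,\cdot)=0$. Then $\|[Q(a),m]v\|_-=\tO(h)$.
\end{lemma}

\begin{proof}
The first term of $Q(a)$ is supported where $m$ is smooth, and there the claim follows from \eqref{reg uv}. The kernel of the second term is $\tO(h^{-d}(1+|x-y|/h)^{-d-2})$. Under (H2) this bound gains a factor $|x|$, and we have
\[
|x|\,|m(x)-m(y)|\le C|x-y|\,(m(x)+m(y)).
\]
This follows from the gradient bound if $|x-y|\le|x|/2$, and is trivial otherwise. Under (H1) the same inequality holds without the factor $|x|$. In both cases the commutator has kernel
\[
\tO(h)\,h^{-d}(1+|x-y|/h)^{-d-1}(m(x)+m(y)).
\]
By \eqref{max} its norm from $L^2_+$ to $L^2_-$ is $\tO(h)$, and \eqref{apriori} finishes the proof.
\end{proof}

\subsection{Estimating traces via a Rellich identity}

The standard trace inequality loses $h^{-1/2}$. The next lemma improves on this, and removes the loss altogether away from the tangent directions $r=0$.

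\begin{lemma}\label{LEM trace}
Let $W$ be non-evanescent on $\Col_1$ and let $Y\ge h$. Suppose that $W$ and $h^{-1}PW$ are $\tO(Y)$ in $H^N_h(\Col_1)$ for all $N$. Then
\[
\|W\|_\Gamma=\tO(h^{-7/16}Y),\qquad\|R^4W\|_\Gamma=\tO(Y).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(\rho)=\|hD_\rho W\|^2_{\Gamma_\rho}+\langle RW,W\rangle_{\Gamma_\rho}$. Then
\[
\mathcal E'=-2h^{-1}\Re\langle PW,h\partial_\rho W\rangle_{\Gamma_\rho}+O\big(\|W\|^2_{\Gamma_\rho}+\|h\nabla W\|^2_{\Gamma_\rho}\big).
\]
Hence $\sup|\mathcal E|\le C\int_0^{\rho_0}(|\mathcal E|+|\mathcal E'|)\,d\rho=\tO(Y^2)$. Up to $O(h^\infty)$, the function $W$ is tangentially microlocalized in $-2\delta\le r\le1$, where $r^2\le r+C\delta$. We apply the sharp G\aa rding inequality. Its error in our calculus is $O(h^{1/2})$, which is smaller than $\delta$. This gives, uniformly in $\rho<\rho_0$,
\begin{equation}\label{slice}
\|hD_\rho W\|^2_{\Gamma_\rho}+\|RW\|^2_{\Gamma_\rho}\le C\delta\|W\|^2_{\Gamma_\rho}+\tO(Y^2).
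\end{equation}
Integration over $0<\rho<\delta$ yields $\|hD_\rho W\|_{L^2(\rho<\delta)}=\tO(\delta^{1/2}Y)$. Therefore
\[
\|W\|_\Gamma^2\le C\delta^{-1}\|W\|^2_{L^2(\Col_1)}+Ch^{-1}\|W\|_{L^2(\Col_1)}\|hD_\rho W\|_{L^2(\rho<\delta)}=\tO(h^{-7/8}Y^2).
\]
Each $R^jW$ also satisfies the hypotheses of the lemma. Applying \eqref{slice} at $\rho=0$ to $R^3W$, $R^2W$, $RW$ and $W$, we get $\|R^4W\|_\Gamma^2\le C\delta^4\|W\|^2_\Gamma+\tO(Y^2)=\tO(Y^2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP}}

Let $a=e^{\tau\varphi}$. The functions $a^{\pm1}/\Lambda$ are tame, so the operators
\[
E=I+Q(a-1),\qquad E^-=I+Q(a^{-1}-1)
\]
belong to $\Lambda\CA$. Put
\[
U=Eu,\qquad V=Ev,\qquad\eps=h\Lambda,\qquad Y=\|V\|_++\eps.
\]
Lemma~\ref{LEM zero}, applied to $\Lambda^{-2}(E^-E-I)$, gives $1=\|u\|_-=\tO(\Lambda\|U\|_1+h\Lambda^2)$. It is therefore enough to prove that
\begin{equation}\label{goal}
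\|U\|_1=\tO(\eps).
\end{equation}

$\bullet$ \emph{The equations for $U$ and $V$.} Since $\xi\cdot\nabla_xa=\tau a$ on $\Sigma$, we have $PE=EP_\tau+h\Lambda A$, where the principal symbol of $A\in\CA$ vanishes on $\Sigma$. By \eqref{semi} and Lemmas~\ref{LEM zero} and \ref{LEM comm},
\begin{equation}\label{UV}
\|PU-hmV\|_-=\tO(h\eps),\qquad\|PV\|_N=\tO(h\eps).
\end{equation}
In particular $\|V\|_N=\tO(Y)$, by \eqref{reg}. Thus Lemma~\ref{LEM trace} applies to $FV$ for every $F\in\CA$. It also applies to $Gv$ for every $G\in\Lambda\CA$, with $\Lambda$ in place of $Y$.

Near $\Gamma$ we have $E=E_0+E_1hD_\rho$ with $E_0,E_1$ tangential, and the symbol of $E_1$ on $\Sigma$ is the function $a_1$ of \eqref{a01}. On $\Gamma$ we have $u=D_\rho u=0$, and hence $(hD_\rho)^2u=hmv$. It follows that
\begin{equation}\label{bc}
U|_\Gamma=0,\qquad hD_\rho U|_\Gamma=hb,\qquad b:=E_1(mv)|_\Gamma.
\end{equation}

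$\bullet$ \emph{The boundary term.} Near $\{\sigma=0\}$ we use $(\rho,y,\eta/|\eta|,\sigma)$ as coordinates on $\Sigma$. We have
\[
\frac{ma_1}{a}=m\,\frac{1-e^{\tau(\varphi\circ\iota-\varphi)}}{2\sigma},
\]
and the exponent vanishes at $\sigma=0$. So the Taylor coefficients of this function in $\sigma$ at $\sigma=0$ are tame, with no factor $\Lambda$. Let $f$ be its Taylor polynomial of degree $15$, cut off to $|\sigma|<1/2$ and to a collar. Then $ma_1-fa$ vanishes to order $16$ at $\sigma=0$. Since $r=\sigma^2$ on $\Sigma$, near $\Gamma$ we have
\[
ma_1=fa+r^8g,\qquad\text{with }f\text{ and }g/\Lambda\text{ tame}.
\]
Put $F=Q(f)$ and $G=Q(g)$. We apply Lemma~\ref{LEM zero} to $\Lambda^{-1}(E_1m-FE-R^8G)$, cut off near $\Gamma$, and then use the standard trace inequality. This gives
\[
b=(FV+R^8Gv)|_\Gamma+b',\qquad\|b'\|_\Gamma=\tO(h^{-1/2}\eps).
\]
By Lemma~\ref{LEM trace}, the traces of $V$ and $FV$ are $\tO(h^{-7/16}Y)$ and the trace of $R^4V$ is $\tO(Y)$. The traces of $R^4Gv$ and $R^8Gv$ are $\tO(\Lambda)$. Since $\langle R^8Gv,V\rangle_\Gamma=\langle R^4Gv,R^4V\rangle_\Gamma$, we obtain
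\begin{equation}\label{b est}
h\|b\|_\Gamma=\tO(Y),\qquad h|\langle b,V\rangle_\Gamma|=\tO(h^{1/8}Y^2+\eps Y).
\end{equation}

$\bullet$ \emph{Positivity.} Lemma~\ref{LEM rellich} with $\lambda=h^{-2}$, together with \eqref{UV}, \eqref{bc} and \eqref{b est}, gives
\[
\|U\|_1\le C\big(h^{-1}\|PU\|_-+h\|b\|_\Gamma\big)=\tO(Y).
\]
By Green's formula, $\langle PU,V\rangle=\langle U,PV\rangle+ih^2\langle b,V\rangle_\Gamma$. Hence
\[
\|V\|_+^2=h^{-1}\langle PU,V\rangle+\tO(\eps Y)=\tO(h^{1/8}Y^2+\eps Y).
\]
For small $h$ the term $\tO(h^{1/8}Y^2)$ can be absorbed, and so $Y=\tO(\eps)$. This proves \eqref{goal}, the proposition, and Theorem~\ref{THM main}. \qed

\section{The exact region for the cloaking contrast}\label{SECT ball}

We now prove Theorem~\ref{THM ball}. Let $f(t)=t(1+1/t)^{d-1}$ for the contrast \eqref{cloak}, and $f(t)=t$ for constant $m$. Thus $f(t)$ is proportional to $t\,m(2t)$. By separation of variables (\cite[Theorem~1]{CCR16}, \cite[Lemma~3.1 and Remark~3.2]{H24}), $k$ is a BTE if and only if $z=2k$ is a zero of one of the functions
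\[
\CB_\nu(z)=\int_0^1f(t)J_\nu^2(zt)\,dt,\qquad\nu=n+\tfrac d2-1,\quad n=0,1,2,\dots
\]
The factor $2$ comes from rescaling $B_2$ to the unit ball. It is not displayed in \cite{H24}, where it plays no role. For $n\ge1$ the eigenfunction satisfies $mv\in L^2$.

Write $z=\kappa+i\tau$ with $\kappa,\tau\ge0$, and put $L=\ln\kappa$. If $\tau>L$, then $e^{2\tau}\ge|z|^2/4$ and part $(i)$ is clear. So we assume that $0\le\tau\le L$ and $\kappa\to\infty$. Put $b=\nu/\kappa$ and, when $b<1$, $s=\sqrt{1-b^2}$. We distinguish three regimes:
\[
\text{I: }\ b^2\ge1-L^{-4},\qquad\text{II: }\ L^{-1/2}\le b^2<1-L^{-4},\qquad\text{III: }\ b^2<L^{-1/2}.
\]
The first regime contains the turning point of Bessel's equation. An energy estimate handles it, so that Airy functions are not needed.

\subsection{Case I: large orders}

We show that there are no zeros in this regime for large $\kappa$. Let $\CB_\nu(z)=0$, $\lambda=\Re z^2$ and $\psi=\sqrt t\,J_\nu(zt)$. Put $Ty=y''+(\lambda-(\nu^2-\frac14)t^{-2})y$, and let $y$ solve
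\[
(T+2i\kappa\tau)y=(f/t)\psi,\qquad y(1)=y'(1)=0.
\]
Variation of constants and $\CB_\nu(z)=0$ give $|y|+t|y'|=O(t^\nu)$ as $t\to0$. As in Lemma~\ref{LEM identity},
\[
\int_0^1\frac tf\,|Ty|^2=(2\kappa\tau)^2\int_0^1\frac tf\,|y|^2.
\]
Normalize $y$ by $\int t|y|^2=1$. Since $t^2/4\le t/f\le t$, the number $N=\|tTy\|_{L^2(0,1)}$ is at most $4\kappa L$. Integration by parts gives
\begin{align*}
\Re\int_0^1t^2\,Ty\;\overline{y'}&=-\int_0^1t|y'|^2-\lambda,\\
\Re\int_0^1t^2\,Ty\;\overline y&=-\|ty'\|^2+\int_0^1\big(\lambda t^2-\nu^2+\tfrac54\big)|y|^2.
\end{align*}
In Case I we have $\lambda t^2-\nu^2+\frac54\le t^2(\kappa^2L^{-4}+2)$. Hence $\lambda\le N\|ty'\|$ and $\|ty'\|^2\le N+\kappa^2L^{-4}+2$. It follows that $\lambda^2=O(\kappa^4L^{-2})$, which contradicts $\lambda\sim\kappa^2$.

\subsection{Cases II and III: the asymptotics of $\CB_\nu$}

Here $s>L^{-2}$. For $x=\Re\zeta>\nu$ put
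\[
S(x)=\sqrt{1-\nu^2/x^2},\qquad\Phi(\zeta)=\sqrt{\zeta^2-\nu^2}-\nu\arccos(\nu/\zeta)-\pi/4,
\]
so that $\Phi'=\sqrt{1-\nu^2/\zeta^2}$. We use the following form of Debye's expansion, which is proved in Appendix~\ref{APP debye}.

\begin{lemma}\label{LEM debye}
If $\nu\ge0$, $x=\Re\zeta>\nu$ and $xS(x)^5\ge1$, then
\[
J_\nu(\zeta)=\frac{e^{i\Phi(\zeta)}(1+\epsilon_+)+e^{-i\Phi(\zeta)}(1+\epsilon_-)}{\sqrt{2\pi}\,(\zeta^2-\nu^2)^{1/4}},\qquad|\epsilon_\pm|\le\frac C{xS(x)^5},
\]
with an absolute constant $C$.
\end{lemma}

Let $M=\int_0^\kappa f(x/\kappa)J_\nu^2(x)\,dx$. On the real axis the lemma gives
\begin{equation}\label{real}
J_\nu^2(x)=\frac{1+\cos2\Phi(x)}{\pi xS(x)}+O(x^{-2}S^{-6}).
\end{equation}
Since $\Phi'=S$, integrals of the oscillating term are estimated by the second mean value theorem. On $[\kappa(1-s^2/4),\kappa]$ we have $s/\sqrt2\le S\le s$, and integration over this interval shows that $M\ge cs$.

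In Case III we need more. The identity $\int_0^\infty J_\nu^2(x)\,dx/x=1/(2\nu)$, valid for $\nu>0$, and the bound $|J_0|\le1$ give $\int_0^{2\nu+3}J_\nu^2\le4$. Using \eqref{real} for $x\ge2\nu+3$, we find that the integrals $M_j=\int_0^\kappa(x/\kappa)^jJ_\nu^2\,dx$ satisfy
\[
M_1=\frac1\pi+o(1),\qquad M_0=\frac1\pi\ln\frac\kappa{\nu+1}+O(1),\qquad M_{-1}=\frac\kappa{2\nu}+O(1)\quad(\nu>0).
\]
Consequently, uniformly in Case III,
\begin{equation}\label{M}
\frac{4\pi M}{f(1)}\sim
\begin{cases}
2\ln\dfrac\kappa{\nu+1}&\text{for \eqref{cloak} with }d=2,\\[8pt]
\dfrac\pi{2b}&\text{for \eqref{cloak} with }d=3,\\[8pt]
4&\text{for constant }m.
\end{cases}
\end{equation}

We return to both cases and write $z\CB_\nu(z)=\int_0^zf(\zeta/z)J_\nu^2(\zeta)\,d\zeta$. We integrate along $[0,\kappa]$ and then vertically. The horizontal part is $M(1+O(\tau/\kappa))$, because $f$ is a positive combination of powers. On the vertical part $\Phi(\kappa+iy)=\Phi(\kappa)+isy+O(y^2/(s\kappa))$, and so
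\[
J_\nu^2(\kappa+iy)=\frac1{2\pi\kappa s}\Big[e^{2sy-2i\Phi(\kappa)}(1+o(1))+O(1)\Big].
\]
We integrate in $y$. The resulting remainder $O(L^5/\kappa)$ is $o(M)$, since $M\ge cL^{-2}$. Thus, uniformly in Cases II and III,
\begin{equation}\label{B asymp}
z\CB_\nu(z)=M(1+o(1))+\frac{if(1)}{4\pi\kappa s^2}\,e^{2s\tau-2i\Phi(\kappa)}(1+o(1)).
\end{equation}

\subsection{Locating the zeros}

By \eqref{B asymp}, every zero in Case II or III satisfies
\begin{equation}\label{zero}
2s\tau=L+\ln\frac{4\pi s^2M}{f(1)}+o(1).
\end{equation}
Note that $1/s\ge1+b^2/2$. In Case II this gives
\[
2\tau\ge\big(1+\tfrac12L^{-1/2}\big)(L-C\ln L)\ge L+\tfrac14L^{1/2},
\]
which is more than part $(i)$ requires. In Case III it gives
\[
e^{2\tau}\ge(1+o(1))\,\kappa\,e^{b^2L/2}\,\frac{4\pi M}{f(1)}.
\]

Let $d=2$. If $b^2L\ge2\ln L$, the right-hand side is at least $\kappa L$. Otherwise $\ln\frac\kappa{\nu+1}\ge(\frac12+o(1))\ln L$. In both cases $e^{2\tau}\ge(1+o(1))\kappa\ln L$.

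Let $d=3$. The minimum of $b^{-1}e^{b^2L/2}$ is $\sqrt{eL}$, attained at $b=L^{-1/2}$. So $e^{2\tau}\ge(1+o(1))\frac\pi2\kappa\sqrt{eL}$. Since $\kappa\sim2|k|$ and $\tau=2\Im k$, part $(i)$ follows in both dimensions.

For part $(ii)$, let $\kappa_0=2t$ and let $L,b,s,M$ be evaluated at $\kappa_0$. Choose the order $\nu$ nearest to $\kappa_0L^{-1/2}/\ln L$ if $d=2$, and nearest to $\kappa_0L^{-1/2}$ if $d=3$. For constant $m$ take $n=1$. Define $\tau_0$ by \eqref{zero} without the term $o(1)$. Since $b^2L$ is bounded, \eqref{M} gives
\[
2\tau_0=L+\frac{b^2L}2+\ln\frac{4\pi M}{f(1)}+o(1)=\ln\omega(t)+o(1).
\]
For $z=\kappa_0+i\tau_0+w$ with $|w|\le2$, formulas \eqref{M} and \eqref{B asymp} give, uniformly in $w$,
\[
M^{-1}z\CB_\nu(z)=1+ie^{-2i\Phi(\kappa_0)}e^{-2iw}+o(1).
\]
The main term has a simple real zero in $[-\pi/2,\pi/2]$. By Rouch\'e's theorem, the left-hand side has a zero within $o(1)$ of it. Then $k=z/2$ is the required BTE. \qed

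\appendix
\section{Appendix}

\subsection{Construction of the escape function}

\begin{lemma}\label{LEM escape}
For every $\ell'>\ell$ there is a real $\varphi\in C^\infty(\Sigma)$ with $\xi\cdot\nabla_x\varphi=1$ and $|\varphi|\le\ell'/2$. Under (H2) one can also require $\varphi(0,\cdot)=0$.
\end{lemma}

\begin{proof}
Parametrize each oriented line of direction $\xi$ by $t=x\cdot\xi$. Fix a line that meets $\overline\Omega$. The parameters of its points in $\overline\Omega$ form a compact set whose components have length at most $\ell$. This set is therefore covered by finitely many open intervals with disjoint closures, each of length less than $\ell'$. By compactness, the same intervals serve for all nearby lines. Choose a smooth $g(t)$ that equals, on each interval, $t$ minus the midpoint of that interval.

Under (H2) we make two changes. If the line passes through $0$, the interval containing $t=0$ can be taken inside $(-\ell'/2,\ell'/2)$, and on it we put $g(t)=t$. If the line misses $0$, we use $g$ only for nearby lines that also miss $0$.

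The lines meeting $\overline\Omega$ form a compact set, so we obtain finitely many functions $g_j$ and a subordinate partition of unity $\chi_j$ on the manifold of oriented lines. Evaluate $\chi_j$ at the line through $x$ with direction $\xi$. Then $\xi\cdot\nabla_x\chi_j=0$, and $\varphi=\sum_j\chi_j\,g_j(x\cdot\xi)$ has the stated properties.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM evan}}\label{APP evan}

On $\Col_5$ the function $u$ solves the elliptic Dirichlet problem $P_\tau m^{-1}P_\tau u=0$. By \eqref{apriori} and elliptic regularity, $u$ and $v$ are smooth up to $\Gamma$, and each of their Sobolev norms on $\Col_4$ is bounded by a power of $1/h$.

Given $\theta_0$, choose functions $\theta_j$ supported in $(-\infty,-1)$, and cutoffs $\chi_j(\rho)$ supported in $\Col_4$ and equal to $1$ on $\Col_3$. We require each of these to equal $1$ near the support of its predecessor. Put
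\[
A_j=\chi_j\Op(\theta_j(r/\delta)),\qquad X_j=\|A_jv\|^2+h^{-1}\|A_ju\|_1^2.
\]
In what follows we omit $O(h^\infty)$ terms. Any operator with the microsupport of $A_j$ is unchanged when composed with $A_{j+1}$ on either side. The commutators $[P,A_j]$ and $[P,A_j^*A_j]$ are $O(h^{3/4})$ from $H^1_h$ to $L^2$, and $[m,A_j]$ is $O(h^{3/4})$ on $L^2$.

The function $\psi=A_ju$ vanishes on $\Gamma$, so
\[
\Re\langle P_\tau\psi,\psi\rangle=\|hD_\rho\psi\|^2-\langle R\psi,\psi\rangle=\|\psi\|_1^2-2\|\psi\|^2.
\]
Since $-r\ge\delta$ on the microsupport of $A_j$, the sharp G\aa rding inequality gives
\[
\delta\|\psi\|_1^2\le3|\langle P_\tau\psi,\psi\rangle|+Ch^{1/2}\|A_{j+1}u\|_1^2.
\]
Moreover $P_\tau\psi=hA_j(mv)+[P,A_j]u$, so the right-hand side is at most $Ch^{3/2}X_{j+1}$. Thus $h^{-1}\|A_ju\|_1^2\le Ch^{1/4}X_{j+1}$.

Next let $B=A_j^*A_j$. Then $Bu\in H^2_0(\Omega)$, because $B$ is tangential. Also $P_{-\tau}v=4ih\tau v$. Therefore
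\[
h\langle B(mv),v\rangle=\langle BP_\tau u,v\rangle=\langle Bu,4ih\tau v\rangle-\langle[P,B]u,v\rangle.
\]
It follows that
\[
\|A_jv\|^2\le Ch^{-1/4}\|A_{j+1}u\|_1\|A_{j+1}v\|+Ch^{3/4}\|A_{j+1}v\|^2\le Ch^{1/4}X_{j+1}.
\]
We have shown that $X_j\le C_jh^{1/4}X_{j+1}+O(h^\infty)$. Every $X_j$ is $\tO(h^{-1})$ by \eqref{apriori}, so $X_0=O(h^\infty)$. Interpolation with the polynomial bounds gives the same estimate in every Sobolev norm. \qed

\subsection{Proof of Lemma~\ref{LEM debye}}\label{APP debye}

We use the Liouville--Green theorem \cite[Ch.~6, Theorem~11.1]{O74}. Let $F$ be holomorphic and nonzero, and let $\Xi=\int F^{1/2}$. Then $w''=Fw$ has solutions $F^{-1/4}e^{\pm\Xi}(1+\epsilon_\pm)$ with $|\epsilon_\pm|\le e^{\mathcal V}-1$. Here $\mathcal V$ is the variation of $\int F^{-1/4}(F^{-1/4})''$ along a path from a reference point, possibly at infinity, on which $\pm\Re\Xi$ is nondecreasing.

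In the variable $\ln\zeta$, Bessel's equation has $F=\nu^2-\zeta^2$, and we may take $\Xi=i\Phi$. Since $\Re\Phi'>0$, the function $\Im\Phi$ is increasing along the vertical line $\Re\zeta=x$. So we may take the reference points $x\pm i\infty$. On this line $|1-\nu^2/\zeta^2|\ge S(x)^2$, and hence
\[
\mathcal V\le\int_{\Re\zeta=x}\left|\frac{\zeta(\zeta^2+4\nu^2)}{4(\zeta^2-\nu^2)^{5/2}}\right||d\zeta|\le\frac{5\pi}{4xS(x)^5}.
\]
As $\zeta\to x\pm i\infty$ we have $\Phi=\zeta-\nu\pi/2-\pi/4+o(1)$. Up to normalization, this identifies the two recessive solutions with the Hankel functions:
\[
H^{(1),(2)}_\nu(\zeta)=\sqrt{2/\pi}\,(\zeta^2-\nu^2)^{-1/4}e^{\pm i\Phi}(1+\epsilon_\pm).
\]
The lemma follows from $2J_\nu=H^{(1)}_\nu+H^{(2)}_\nu$. \qed

\end{document}
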